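\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\corr}{\mathcal E_{\mathfrak{Corr}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title{Matrix algebras and extremal crossed-product functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kranz and Siebenand which describes the maximal injective and the minimal exact correspondence crossed product of a discrete group inside tensor products. Kirchberg's theorems on exact tensor products and on free group $C^*$-algebras are replaced by one application of Arveson's extension theorem to a space of matrices.
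\end{abstract}

\maketitle

\section{Introduction}

A $*$-algebra often carries many $C^*$-norms, and one can single out useful ones by their functorial properties. For an action of a discrete group $G$ on a $C^*$-algebra $A$, the two classical completions of the algebraic crossed product $A[G]$ have complementary virtues. The \emph{maximal crossed product} $A\rtimes G$ preserves short exact sequences, while the \emph{reduced crossed product} $A\rtimes_rG$ preserves inclusions.

Much of the interest in the norms between these two comes from the Baum--Connes conjecture with coefficients. Its counterexamples in \cite{HLS02} rest on the failure of exactness for $-\rtimes_rG$, and this led Baum, Guentner and Willett \cite{BGW16} to restate the conjecture with the smallest exact Morita compatible completion. Buss, Echterhoff and Willett then constructed the \emph{minimal exact correspondence crossed-product functor} $-\rtimes_{\corr}G$ \cite{BEW18} and the \emph{maximal injective crossed-product functor} $-\rtimes_{\inj}G$ \cite{BEW20}. According to a recent preprint \cite{FLZ26}, the second one differs from $-\rtimes_rG$ for every non-exact group.

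Kranz and Siebenand \cite{KS22} identified both functors by means of Kirchberg's tensor product $D\otimes_{i,\varepsilon}E$, which for $D\subseteq\B(H)$ is the closure of $D\odot E$ in $\B(H)\otimes_{\max}E$. The purpose of this note is to simplify their proof. The key step is the following estimate.

\begin{propintro}[Proposition \ref{prop:key}]\label{intro:key}
Let $-\rtimes_\mu G$ be an exact crossed-product functor with the cp-map property, and let $B$ be a unital $C^*$-algebra with trivial action. Then $b\delta_g\mapsto\lambda_g\otimes b$ extends to a $*$-homomorphism $B\rtimes_\mu G\to\B(\ell^2(G))\otimes_{\max}B$.
\end{propintro}

From it we obtain the main theorem of \cite{KS22}, with no restriction on $G$ or $A$.

\begin{thmintro}[Theorem \ref{thm:main}]\label{intro:main}
For a discrete group $G$ and a $G$-$C^*$-algebra $A$, the following formulas define injective $*$-homomorphisms:
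\begin{enumerate}
\item $A\rtimes_{\inj}G\to(A\rtimes_rG)\otimes_{i,\varepsilon}C^*(G)$, \quad $a\delta_g\mapsto a\delta_g\otimes\delta_g$;
\item $A\rtimes_{\corr}G\to C^*_r(G)\otimes_{i,\varepsilon}(A\rtimes G)$, \quad $a\delta_g\mapsto\delta_g\otimes a\delta_g$.
\end{enumerate}
\end{thmintro}

The two further results of \cite{KS22} on crossed products follow in a few lines.

\begin{corintro}[Corollaries \ref{cor:injective} and \ref{cor:compare}]
For every nonzero $G$-injective $G$-$C^*$-algebra $I$, the algebra $A\rtimes_{\corr}G$ embeds canonically into $(I\otimes_{\max}A)\rtimes G$. Moreover, $-\rtimes_{\inj}G\leq-\rtimes_{\corr}G$, with equality for $A=\C$.
\end{corintro}

The proof of Theorem \ref{intro:main} in \cite{KS22} has three layers. An absorption principle from \cite{ABES21} turns crossed-product functors into partial tensor-product functors. These are compared using Kirchberg's theorem \cite{Kir95} that $D\otimes_{i,\varepsilon}-$ is the smallest exact one. That theorem is in turn proved by covering a $C^*$-algebra with the $C^*$-algebra of a free group $F$ and invoking the uniqueness of the $C^*$-norm on $\B(H)\odot C^*(F)$ \cite{Kir94}. The last result has several short proofs \cite{Pis96,FP12,Oza13}, but they leave the other two layers in place.

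We use none of these results. Instead of covering $B$ by a free group $C^*$-algebra, we map it \emph{into} a quotient of a product of matrix algebras. This map is only completely positive, but the cp-map property makes that sufficient. No multiplicativity has to be arranged, so free groups and dilations disappear from the argument. A $2\times2$ matrix computation then handles non-trivial actions, and part (1) is checked directly. Apart from Arveson's theorem, we need only the basic properties of maximal and reduced completions listed in Section \ref{sec:prelim}. We do not reprove Kirchberg's theorems.

\subsection*{Acknowledgements}
Several ideas below are borrowed. Writing an element as a sum of squares by means of Arveson's theorem and a Choi matrix, as in Lemma \ref{lem:matrix}, is McCullough's method \cite{McC01}; see \cite{BT07,FP12} for versions for free groups. Products of matrix algebras are familiar test objects for exactness and lifting properties \cite{Pis95,Oza01}. The $2\times2$ matrix trick goes back to Connes, and the inequality it gives here is a case of \cite[Lem.\,2.10]{ABES21}. The functors of Lemma \ref{lem:BGW} come from \cite{BGW16}. Our proofs of that lemma and of the two corollaries essentially follow \cite{KS22}, and the proof of part (1) is close in spirit to \cite{BEW20}. What we add is the route to Proposition \ref{intro:key} through matrix algebras.

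\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a discrete group with left regular representation $\lambda$. We write $\odot$ for the algebraic tensor product and $e_{jk}$ for matrix units, and we abbreviate ``completely positive'' to cp. An equivariant linear map $\varphi\colon A\to B$ acts on coefficients to give a map $\varphi[G]\colon A[G]\to B[G]$.

A \emph{crossed-product functor} $-\rtimes_\mu G$ completes each $A[G]$ in a $C^*$-norm $\|\cdot\|_\mu\geq\|\cdot\|_r$, in such a way that $\varphi[G]$ is contractive for every equivariant $*$-homomorphism $\varphi$. Functors are ordered by comparing their norms. We say that $-\rtimes_\mu G$
\begin{enumerate}
\item is \emph{exact} if it preserves short exact sequences;
\item is \emph{injective} if $\varphi[G]$ is isometric for every injective equivariant $*$-homomorphism $\varphi$;
\item has the \emph{cp-map property} if, for every equivariant cp map $\varphi$, the map $\varphi[G]$ extends to a cp map between the completions.
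\end{enumerate}
If $\varphi$ is unital in (3), then the extension is unital and hence contractive. By definition, $-\rtimes_{\inj}G$ is the largest injective crossed-product functor, and $-\rtimes_{\corr}G$ is the smallest exact one with the cp-map property. Their existence will also come out of the proof.

We use the following standard facts; see \cite{BO08,BEW18,Wil07}. The functor $-\rtimes_rG$ is injective. The functors $D\otimes_{\max}-$ and $-\rtimes G$ are exact, and they take (equivariant) contractive cp maps to contractive cp maps. By Arveson's extension theorem \cite{Arv69}, a cp map from an operator system or a $C^*$-subalgebra of $\B(K)$ into $\B(H)$ extends to a cp map on $\B(K)$ with the same norm.

Let $u$ be a unitary representation of $G$ on $H$, and let $G$ act on $\B(H)$ by $\Ad u$. Tensor products carry the diagonal action. Then $(T\otimes a)\delta_g\mapsto Tu_g\otimes a\delta_g$ is a $*$-isomorphism from $(\B(H)\odot A)[G]$ onto $\B(H)\odot A[G]$. Passing to enveloping $C^*$-algebras gives the usual untwisting isomorphism
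\begin{equation}\label{eq:untwist}
(\B(H)\otimes_{\max}A)\rtimes G\cong\B(H)\otimes_{\max}(A\rtimes G).
\end{equation}

As in \cite{KS22}, for $C^*$-algebras $D\subseteq\B(H)$ and $E$ we let $D\otimes_{i,\varepsilon}E$ be the closure of $D\odot E$ in $\B(H)\otimes_{\max}E$. A $*$-homomorphism $\rho\colon D\to D'\subseteq\B(H')$ extends to a contractive cp map $\B(H)\to\B(H')$, so $\rho\odot\id_E$ is contractive for these norms. Thus $D\otimes_{i,\varepsilon}E$ is independent of the embedding and functorial in $D$. The functor $-\otimes_{i,\varepsilon}E$ preserves inclusions, since one Hilbert space can be used for both algebras.

\section{Exact functors and matrix algebras}\label{sec:matrix}

Let $B$ be a unital $C^*$-algebra and let $V\subseteq B$ be a finite-dimensional subspace containing $1$. We call a linear map $\varphi\colon B\to M_n$ \emph{$V$-positive} if the matrix $[\varphi(b_j^*b_k)]_{j,k}$ is positive for every finite family $(b_j)$ in $V$. It is enough to test this on one basis of $V$.

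\begin{lem}\label{lem:matrix}
Let $z\in\B(H)\odot V$. Suppose that $\|(\id\otimes\varphi)(z^*z)\|\leq1$ for all $n$ and all unital $V$-positive maps $\varphi\colon B\to M_n$. Then $\|z\|\leq1$ in $\B(H)\otimes_{\max}B$.
\end{lem}

\begin{proof}
Put $x=1-z^*z$. The unit sphere of $V$ is compact, so some average $\tau$ of finitely many states of $B$ satisfies $\tau(v^*v)>0$ for all nonzero $v\in V$. Choose a basis $v_1,\dots,v_d$ of $V$ for which $[\tau(v_j^*v_k)]$ is the identity matrix.

We first note that
\begin{equation}\label{eq:positive}
(\id\otimes\varphi)(x)\geq0\quad\text{for every $V$-positive $\varphi\colon B\to M_n$.}
\end{equation}
For unital $\varphi$ this is the hypothesis, because $(\id\otimes\varphi)(z^*z)$ is self-adjoint. In general, put $\varphi_t=\varphi+t\tau(\cdot)1$ for $t>0$. Apply the unital case to $\varphi_t(1)^{-1/2}\varphi_t(\cdot)\varphi_t(1)^{-1/2}$, conjugate back, and let $t\to0$.

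Now consider
\[
S=\bigl\{[f(v_j^*v_k)]_{j,k}: f\colon B\to\C\text{ linear}\bigr\}\subseteq M_d.
\]
This subspace is self-adjoint and contains the identity matrix, so it is an operator system. Since $x\in\B(H)\odot\operatorname{span}\{v_j^*v_k\}$, there is a well-defined linear map
\[
\Phi\colon S\to\B(H),\qquad[f(v_j^*v_k)]\mapsto(\id\otimes f)(x).
\]
Each element of $S\otimes M_n$ has the form $[\varphi(v_j^*v_k)]$ for a linear map $\varphi\colon B\to M_n$. It is positive exactly when $\varphi$ is $V$-positive, and $\Phi\otimes\id$ sends it to $(\id\otimes\varphi)(x)$. So \eqref{eq:positive} says that $\Phi$ is cp. Extend $\Phi$ to a cp map on $M_d$ by Arveson's theorem. Then
\[
x=\sum_{j,k}\Phi(e_{jk})\otimes v_j^*v_k,
\]
because both sides have the same image under every $\id\otimes f$. The matrix $[\Phi(e_{jk})]$ is positive, hence equal to $R^*R$ for some $R\in M_d(\B(H))$. Therefore $1-z^*z=\sum_lw_l^*w_l$ with $w_l=\sum_kR_{lk}\otimes v_k$, and this is positive in $\B(H)\otimes_{\max}B$.
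\end{proof}

As $V$ grows, unital $V$-positive maps become completely positive in the limit. Exactness allows us to pass to that limit.

\begin{prop}\label{prop:key}
Let $-\rtimes_\mu G$ be an exact crossed-product functor with the cp-map property, and let $B$ be a unital $C^*$-algebra with trivial action. Then every $z=\sum_gb_g\delta_g\in B[G]$ satisfies
\[
\Bigl\|\sum_g\lambda_g\otimes b_g\Bigr\|_{\B(\ell^2(G))\otimes_{\max}B}\leq\|z\|_\mu.
\]
\end{prop}

\begin{proof}
By scaling, it suffices to assume that the left side exceeds $1$ and to show $\|z\|_\mu\geq1$. Write $z^*z=\sum_gy_g\delta_g$. Let $V$ run through the directed set of finite-dimensional subspaces of $B$ that contain $1$ and all $b_g$. For each $V$, Lemma \ref{lem:matrix} provides a unital $V$-positive map $\varphi_V\colon B\to M_{n_V}$ with
\begin{equation}\label{eq:witness}
\Bigl\|\sum_g\lambda_g\otimes\varphi_V(y_g)\Bigr\|>1.
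\end{equation}
Give $P=\prod_VM_{n_V}$ the trivial action, and let $J\subseteq P$ be the ideal of nets $(p_V)$ with $\|p_V\|\to0$. Any eventually bounded net $(p_V)$ determines an element of $P/J$.

A positive matrix $c^*c\in M_m(B)$ is a sum of matrices $[c_{lj}^*c_{lk}]_{j,k}$, one for each row of $c$. Hence $(\id\otimes\varphi_V)(c^*c)\geq0$ as soon as $V$ contains the entries of $c$. In particular, $0\leq b\leq1$ implies $0\leq\varphi_V(b)\leq1$ for all large $V$. Such elements $b$ span $B$, so $b\mapsto(\varphi_V(b))_V$ defines a unital cp map $\varphi\colon B\to P/J$.

Consider the seminorm
\[
N\Bigl(\sum_gp_g\delta_g\Bigr)=\limsup_V\Bigl\|\sum_g\lambda_g\otimes p_{g,V}\Bigr\|
\]
on $P[G]$. The term with index $V$ is the reduced norm of the image in $M_{n_V}[G]$, so $N\leq\|\cdot\|_\mu$. Moreover, $N$ vanishes on $J[G]$, which by exactness is dense in the kernel of $P\rtimes_\mu G\to(P/J)\rtimes_\mu G$. Thus $N(w)$ is at most the norm of the image of $w$ in $(P/J)\rtimes_\mu G$. Take for $w\in P[G]$ a lift of $\varphi[G](z^*z)$. By \eqref{eq:witness} and the cp-map property,
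\[
1\leq N(w)\leq\|\varphi[G](z^*z)\|_\mu\leq\|z^*z\|_\mu=\|z\|_\mu^2.\qedhere
\]
\end{proof}

\section{Application to the extremal crossed products}\label{sec:crossed}

Fix a nonzero unital $G$-$C^*$-algebra $I$. We embed $A[G]$ in $(I\otimes_{\max}A)\rtimes G$ by $a\delta_g\mapsto(1\otimes a)\delta_g$, and we write $\|\cdot\|_I$ for the induced norm and $A\rtimes_IG$ for the closure.

\begin{lem}\label{lem:BGW}
The assignment $A\mapsto A\rtimes_IG$ is an exact crossed-product functor with the cp-map property.
\end{lem}

\begin{proof}
We have $\|\cdot\|_I\geq\|\cdot\|_r$ because $-\rtimes_rG$ is injective. Functoriality and the cp-map property are inherited from the exact functor $T(A)=(I\otimes_{\max}A)\rtimes G$.

Let $J\subseteq A$ be an invariant ideal. The map $J\rtimes_IG\to A\rtimes_IG$ is injective because $T(J)\to T(A)$ is. The map $A\rtimes_IG\to(A/J)\rtimes_IG$ has dense range and is therefore surjective. An element $z$ of its kernel lies in $T(J)$. An approximate unit $(h_i)$ of $J$ is also one for $T(J)$, so $z=\lim_ih_iz$. Each $h_iz$ lies in $J\rtimes_IG$, since $h_iA[G]\subseteq J[G]$. Hence $z\in J\rtimes_IG$.
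\end{proof}

From now on, $L$ denotes $\B(\ell^2(G))$ with the action $\Ad\lambda$.

\begin{thm}[{\cite[Thm.\,4.3]{KS22}}]\label{thm:main}
For any $G$-$C^*$-algebra $A$, the following formulas define injective $*$-homomorphisms:
\begin{enumerate}
\item $A\rtimes_{\inj}G\to(A\rtimes_rG)\otimes_{i,\varepsilon}C^*(G)$, \quad $a\delta_g\mapsto a\delta_g\otimes\delta_g$;
\item $A\rtimes_{\corr}G\to C^*_r(G)\otimes_{i,\varepsilon}(A\rtimes G)$, \quad $a\delta_g\mapsto\delta_g\otimes a\delta_g$.
\end{enumerate}
\end{thm}

\begin{proof}
Both formulas define $*$-homomorphisms on $A[G]$. We show that the norms they induce have the required extremal properties. Let $z=\sum_ga_g\delta_g\in A[G]$.

(1) Let $\|z\|_\alpha$ be the norm of the image of $z$ under the first map. Represent $A\rtimes_rG$ faithfully on $H$ by a covariant pair $(\pi,u)$, so that $\pi$ embeds $A$ equivariantly into $(\B(H),\Ad u)$. By \eqref{eq:untwist} with coefficient algebra $\C$,
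\[
\|z\|_\alpha=\Bigl\|\sum_g\pi(a_g)u_g\otimes\delta_g\Bigr\|_{\B(H)\otimes_{\max}C^*(G)}=\|\pi[G](z)\|_{\B(H)\rtimes G}.
\]
So every injective crossed-product functor $-\rtimes_\nu G$, including the reduced one, satisfies $\|z\|_\nu=\|\pi[G](z)\|_\nu\leq\|z\|_\alpha$. On the other hand, $-\rtimes_rG$ and $-\otimes_{i,\varepsilon}C^*(G)$ are functors that preserve inclusions, so $\|\cdot\|_\alpha$ itself defines an injective crossed-product functor. It is therefore the largest one.

(2) By \eqref{eq:untwist}, the norm induced by the second map is $\|\cdot\|_L$. In view of Lemma \ref{lem:BGW}, it remains to show that $\|z\|_L\leq\|z\|_\mu$ whenever $-\rtimes_\mu G$ is exact and has the cp-map property.

Let $\tilde A$ be the unitization of $A$. Give $B=\tilde A\rtimes G$ the trivial action, and denote its canonical unitaries by $u_g$. Since $A\rtimes G$ is an ideal of $B$, we have $L\otimes_{\max}(A\rtimes G)\subseteq L\otimes_{\max}B$. Proposition \ref{prop:key} now gives
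\begin{equation}\label{eq:trivial}
\|z\|_L=\Bigl\|\sum_g\lambda_g\otimes a_gu_g\Bigr\|_{L\otimes_{\max}B}\leq\Bigl\|\sum_g(a_gu_g)\delta_g\Bigr\|_{B\rtimes_\mu G}.
\end{equation}
Let $G$ act on $M_2(B)$ by $\Ad\diag(u_g,1)$. Then the $*$-homomorphism $\iota\colon A\to M_2(B)$, $a\mapsto ae_{11}$, is equivariant, and so is the unital cp map $\psi\colon M_2(B)\to B$, $[b_{jk}]\mapsto b_{22}$. In $M_2(B)[G]$ we have $\delta_ge_{12}=u_ge_{12}\delta_g$, whence
\[
\psi[G]\bigl(e_{21}\,\iota[G](z)\,e_{12}\bigr)=\sum_g(a_gu_g)\delta_g.
\]
The maps $\iota[G]$, $w\mapsto e_{21}we_{12}$ and $\psi[G]$ are all contractive for $\|\cdot\|_\mu$. So the right side of \eqref{eq:trivial} is at most $\|z\|_\mu$.
\end{proof}

\begin{rem}
Exactness of $-\rtimes_\mu G$ was used only for the sequences $0\to J\to P\to P/J\to0$ of Proposition \ref{prop:key}, on which $G$ acts trivially. Any crossed-product functor with the cp-map property that preserves these sequences therefore dominates $-\rtimes_{\corr}G$.
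\end{rem}

Recall that $I$ is \emph{$G$-injective} if equivariant contractive cp maps into $I$ extend, as such maps, along equivariant inclusions of $G$-$C^*$-algebras. Such an algebra is unital: extending $\id_I$ to $\tilde I$ gives a conditional expectation, and the image of $1$ is a unit.

\begin{cor}[{\cite[Prop.\,4.5]{KS22}}]\label{cor:injective}
If $I\neq0$ is $G$-injective, then $a\delta_g\mapsto(1\otimes a)\delta_g$ embeds $A\rtimes_{\corr}G$ into $(I\otimes_{\max}A)\rtimes G$.
\end{cor}

\begin{proof}
The unital map $\C\to I$ extends to an equivariant unital cp map $L\to I$. The induced contraction $(L\otimes_{\max}A)\rtimes G\to(I\otimes_{\max}A)\rtimes G$ is the identity on $A[G]$, so $\|\cdot\|_I\leq\|\cdot\|_L=\|\cdot\|_{\corr}$. Lemma \ref{lem:BGW} gives the reverse inequality.
\end{proof}

\begin{cor}[{\cite[Cor.\,4.6]{KS22}}]\label{cor:compare}
The functor $-\rtimes_{\corr}G$ dominates $-\rtimes_{\inj}G$, and the two agree on $\C$.
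\end{cor}

\begin{proof}
For $z\in A[G]$, the norm $\|z\|_{\inj}$ can be computed in $(L\otimes_{\max}A)\rtimes_{\inj}G$, so it is at most $\|z\|_L=\|z\|_{\corr}$. For $A=\C$, the two maps in Theorem \ref{thm:main} have the same target and agree on $\C[G]$.
\end{proof}

\end{document}
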